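\documentclass[aps,pre,onecolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Edge-stabilized discrete solitons at arbitrary depth in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the real three-site solitons of the weakly coupled 2D discrete nonlinear Schr\"odinger lattice by their spectral stability, in the bulk and at any distance from an edge. The edge affects only two species. One is the known ``horseshoe'', which we prove to be stable in the first two rows and unstable deeper. The other is an infinite family of ``wedges'', which are unstable in the bulk but stable down to an explicit critical depth. Wedges show that the stabilization has unlimited range: at any fixed small coupling, every depth carries a stable soliton whose bulk counterpart is unstable. We also prove that horseshoes of five or more sites are stable with or without the edge.
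\end{abstract}

\maketitle

\section{Introduction and the model}

Light can self-trap at the boundary of a waveguide array. Such discrete surface solitons were predicted \cite{Makris} and observed \cite{Suntsov} in one dimension, and later realized in two-dimensional (2D) lattices \cite{exp2D}. Susanto \emph{et al.} \cite{Susanto} discovered that an edge can stabilize a mode which is unstable in the uniform lattice. Their example is the three-site \emph{horseshoe} of the discrete nonlinear Schr\"odinger (DNLS) equation. Its decisive eigenvalue vanishes at the leading order in the coupling, and was found numerically. Hoq \emph{et al.} \cite{Hoq} observed the same effect in 3D. They also interpreted surface effects through mirror images, and found numerically that a five-site horseshoe is stable even in the bulk.

The analytical theory starts from the anti-continuum (AC) limit \cite{MacKay}, where small eigenvalues are related to those of a finite matrix \cite{PKF}. Related results cover two-peak states in 2D \cite{Kalosakas}, real breathers in any dimension \cite{Panayotaros}, distant pulses in 1D \cite{Parker}, and degenerate configurations treated by normal forms \cite{Danesi}. To our knowledge, it has not been determined which solitons an edge can stabilize, or from how far.

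In this paper we answer these questions for real three-site solitons at weak coupling $C$. The horseshoe turns out to be stable in exactly two rows, and its bulk growth rate is $\sqrt{43/2}\,C^3$ at leading order, rather than quadratic in $C$ as described in Ref.~\cite{Susanto}. All other edge-stabilized three-site states belong to one infinite family, which we call \emph{wedges}. Their critical depth grows without bound, even at fixed $C$. The classification leaves open only a possible arithmetic tie at one borderline depth (see Theorem~\ref{wedge}). We also treat the larger horseshoes proposed for study in Ref.~\cite{Susanto}.

The model is
\begin{equation}
iu_x'+C\,[(Au)_x-4u_x]+|u_x|^2u_x=0,\qquad x=(m,n)\in\Lambda .
\end{equation}
Here the prime is $d/dz$, and $A$ sums over nearest neighbors in $\Lambda$. The lattice $\Lambda$ is either $H=\{n\ge1\}$ or $\mathbb Z^2$ (the bulk). Setting $u=\sqrt{1+4C}\,e^{iz}\phi$ with real $\phi$ gives
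\begin{equation}
\phi-\eps A\phi-\phi^3=0,\qquad \eps=C/(1+4C). \label{stat}
\end{equation}
A \emph{seed} $\phi^{(0)}$ equals $s_j=\pm1$ on a finite set $S$ and vanishes elsewhere. Its \emph{depth} $d$ is the smallest row index in $S$, so $d=1$ means contact with the edge. At $\eps=0$ the linearization of Eq.~(\ref{stat}) is diagonal, with entries $1$ and $-2$. The contraction principle therefore gives a locally unique solution with $\|\phi-\phi^{(0)}\|_{\ell^1}=O(\eps)$, with constants depending only on $|S|$.

The spectrum of small perturbations consists of the numbers $(1+4C)\lambda$, where $\lambda^2$ is in the spectrum of
\begin{equation}
T=-\mathcal L_+\mathcal L_-,\qquad \mathcal L_-=1-\eps A-\phi^2,\qquad \mathcal L_+=1-\eps A-3\phi^2 .
\end{equation}
\emph{Stable} means that $\Re\lambda=0$ throughout the spectrum. Except in Theorem~\ref{fixed}, stability statements hold for $C>0$ below a threshold that depends on the seed.

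We first develop a perturbation theory that is uniform in the positions of the excited sites. We then apply it to horseshoes, and finally to wedges.

\section{Perturbation analysis}

Constants in $O(\cdot)$ and $\lesssim$ depend only on $|S|$, unless we specify a fixed seed. The symbol $\simeq$ means equality up to a factor $1+O(\eps)$.

\subsection{Green's function}

Let $|x|=|m|+|n|$ and $x^*=(m,-n)$. Let $G(x,y)$ and $G_2(x,y)$ be the kernels of $(1-\eps A)^{-1}$ and $(1-\eps A)^{-2}$ on $\mathbb Z^2$, and put $G(x,S)=\sum_{j\in S}G(x,j)$. The function $G$ counts walks, with weight $\eps$ per step. For a displacement $(p,q)$ with $p,q\ge0$ and $L=p+q$,
\begin{equation}
G=\sum_{k\ge0}\binom{L+2k}{k}\binom{L+2k}{q+k}\eps^{L+2k}. \label{series}
\end{equation}
The number of shortest paths is $N(x,y)=\binom Lp$. By reflection, the Green's function of $H$ is $G^H(x,y)=G(x,y)-G(x,y^*)$.

For any $t\in(0,1)$ and small $\eps$,
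\begin{equation}
N\eps^L\le G\le G_2\le K_t\,(L+1)N(\eps/t)^L,\qquad G_2\lesssim(3\eps)^L . \label{bounds}
\end{equation}
To obtain the upper bounds, note that the sum of $G_2\,e^{\alpha p+\beta q}$ over all displacements is $(1-2\eps\cosh\alpha-2\eps\cosh\beta)^{-2}$. Choose $e^\alpha=\max\{1,tp/(L\eps)\}$ and $e^\beta=\max\{1,tq/(L\eps)\}$. The sum is then at most $(1-t-4\eps)^{-2}$, so $G_2\le K_t(\eps/t)^LL^Lp^{-p}q^{-q}$. Finally, $L^Lp^{-p}q^{-q}\le\min\{(L+1)N,2^L\}$, and $t=0.9$ gives the second bound.

The walks from $x$ to $y$ that visit $w$ have total weight $G(x,w)G(w,y)/G(w,w)$. This gives the standard inequality
\begin{equation}
G(x,w)G(w,y)\le2G(x,y), \label{3G}
\end{equation}
which also holds for $G^H$. By the Neumann series, adding a potential $U$ that is small in $\ell^1$ therefore multiplies each entry of $G$ or $G^H$ by $1+O(\|U\|_{\ell^1})$.

\subsection{Stability eigenvalues}

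Let $V=\phi^2$ off $S$ and $V=0$ on $S$, so that $\|V\|_{\ell^1}=O(\eps^2)$. With $R=(1-\eps A-V)^{-1}$ on $\Lambda$, Eq.~(\ref{stat}) becomes
\begin{equation}
\phi_x=\sum_{j\in S}R(x,j)\,\phi_j^3 . \label{BS}
\end{equation}
In particular $|\phi_x|\lesssim G(x,S)$. We define effective couplings and a symmetric matrix $\mathcal M$ by
\begin{equation}
W_{ij}=R(i,j)\,\phi_i^3\phi_j^3,\qquad
\vartheta^T\mathcal M\vartheta=\sum_{\{i,j\}\subset S}W_{ij}(\vartheta_i-\vartheta_j)^2 .
\end{equation}
Thus $W_{ij}\simeq s_is_jG(i,j)$ in the bulk, and $W_{ij}\simeq s_is_jG^H(i,j)$ in $H$. For a fixed seed, in either lattice,
\begin{equation}
W_{ij}\simeq s_is_jN(i,j)\,\eps^{|i-j|}. \label{lead}
\end{equation}
The next lemma is a Birman--Schwinger form of the relation $\lambda^2\approx2\mu$ of Ref.~\cite{PKF}. Its error is relative, so it resolves eigenvalues of any order.

\begin{lemma}\label{red}
For $\eps$ below a threshold depending only on $|S|$, the spectrum of $T$ consists of a real part near $-1$ and $|S|$ real eigenvalues $\lambda_k^2\simeq2\mu_k$, where $\mu_k$ are the eigenvalues of $\mathcal M$. Hence the soliton is stable if and only if $\mathcal M\le0$.
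\end{lemma}

\begin{proof}
Up to $O(\eps)$ in norm, $T$ equals $0$ on $S$ and $-1$ off $S$. Its spectrum thus splits into a part near $0$, of total multiplicity $|S|$, and a part near $-1$. The invariant subspace of the second part is $O(\eps)$-close to $\ell^2(\Lambda\setminus S)$, so the form $\langle\mathcal L_+^{-1}\cdot,\cdot\rangle$ is uniformly positive on it. Since $T$ is symmetric for this form, that part is real.

For real $|\zeta|\le1/2$, write $T-\zeta=-\mathcal L_+(\mathcal L_-+\zeta\mathcal L_+^{-1})$. Let $F(\zeta)$ be the Schur complement of the last factor onto $S$. It is symmetric, with $F(0)=O(\eps)$ and $F'(\zeta)=-\frac12+O(\eps)$. Its $k$th eigenvalue therefore vanishes exactly once, at $\zeta_k\simeq2f_k$, where $f_k$ is the $k$th eigenvalue of $F(0)$. These $\zeta_k$ exhaust the spectrum near $0$.

Let $R_S$ be the $S\times S$ block of $R$, let $\Phi=\mathrm{diag}(\phi_j)$, and let $B=\Phi R_S\Phi=1+O(\eps)$. Then
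\[
F(0)=R_S^{-1}-\Phi^2=\Phi(B^{-1}-1)\Phi,\qquad \mathcal M=\Phi^2(1-B)\Phi^2 .
\]
The second identity holds because both sides have off-diagonal entries $-W_{ij}$ and, by Eq.~(\ref{BS}), zero row sums. Hence $F(0)=Y^T\mathcal MY$ with $Y=\Phi^{-2}B^{-1/2}\Phi$. By Ostrowski's theorem \cite{HJ}, a congruence multiplies each ordered eigenvalue by a factor between the extreme eigenvalues of $Y^TY$. Here these are $1+O(\eps)$, so $f_k\simeq\mu_k$.
\end{proof}

\subsection{Interaction with the edge}

\begin{lemma}\label{loc}
If two solitons $\phi,\tilde\phi$ on the same lattice have seeds that differ only on a set $D$, then $|\phi_x-\tilde\phi_x|\lesssim G(x,D)$.
\end{lemma}

\begin{proof}
The difference $\delta$ obeys $(1-\eps A)\delta=U\delta$, with $U=\phi^2+\phi\tilde\phi+\tilde\phi^2$. Let $S_0$ be the set of excited sites outside $D$. Then $U=3+O(\eps)$ on $S_0$, and $U$ is $O(\eps^2)$ in $\ell^1$ outside $S_0\cup D$. Absorbing the latter part into a resolvent $R_U\lesssim G$ gives
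\[
\delta_x=\sum_{j\in S_0\cup D}R_U(x,j)U_j\delta_j .
\]
On $S_0$ this is a system $Q\delta=g$, with $Q=-2+O(\eps)$, $|Q_{ij}|\lesssim G(i,j)$ and $|g_i|\lesssim G(i,D)$. In Cramer's formula for $(Q^{-1})_{ij}$, every term contains a chain of entries joining $i$ to $j$. So $|(Q^{-1})_{ij}|\lesssim G(i,j)$ by Eq.~(\ref{3G}). Using Eq.~(\ref{3G}) again proves the claim on $S_0$, and then at every $x$.
\end{proof}

A superscript $B$ will mark quantities computed for the same seed in the bulk.

\begin{lemma}\label{edge}
Let $S\subset H$ and $\eta=\max_{k,l\in S}G_2(k,l^*)$. Then
\begin{equation}
|W_{ij}|=|W_{ij}^B|-G(i,j^*)[1+O(\eps)]+O\big(\eta\,G(i,j)\big). \label{edge1}
\end{equation}
For a fixed seed of depth $d$, let $\chi_j=1$ if $j$ lies in row $d$, and $\chi_j=0$ otherwise. Then
\begin{equation}
\frac{W_{ij}}{W^B_{ij}}=1+\tau_{ij}\eps^{2d}+O(\eps^{2d+1}),\qquad
\tau_{ij}=\frac32(\chi_i+\chi_j)-\max(\chi_i,\chi_j)\frac{N(i,j^*)}{N(i,j)} . \label{edge2}
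\end{equation}
\end{lemma}

\begin{proof}
The extension of $\phi$ that is odd in $n$ is a bulk soliton seeded on $S\cup S^*$. Lemma~\ref{loc} gives $|\phi_x-\phi^B_x|\lesssim G(x,S^*)$, and so $|V_x-V^B_x|\lesssim G(x,S)G(x,S^*)$ on $H$.

Let $\hat R$ be the resolvent on $H$ with potential $V^B$. Extend $G^H$ by zero, and let $J=G-G^H$ be the weight of the walks that meet $\{n\le0\}$. Splitting a walk at its first visit to $w$ shows that $G(x,w)J(w,y)\le2J(x,y)$. The difference of the $k$th Neumann terms of $R^B$ and $\hat R$ telescopes into $k+1$ products with one factor $J$ each. It is therefore at most $(k+1)(2\|V^B\|_{\ell^1})^kJ$. Since $R-\hat R=R(V-V^B)\hat R$, we obtain for all $i,j\in S$
\begin{gather}
R(i,j)=R^B(i,j)-G(i,j^*)[1+O(\eps^2)]+O(\Xi_{ij}), \label{RR}\\
\Xi_{ij}=\sum_{x\in H\setminus S}G(i,x)G(x,j)G(x,S)G(x,S^*). \nonumber
\end{gather}
By Eq.~(\ref{3G}), $\Xi_{ij}\lesssim\eta\,G(i,j)$. Also $|\phi_j-\phi_j^B|\lesssim\eta$ on $S$. This proves Eq.~(\ref{edge1}).

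Now fix the seed. If $x\notin S$ lies in a row $n\ge d$, its distances to $S$ and $S^*$ are at least $1$ and $2d$. If it lies in a row $n<d$, these distances add up to at least $2d$, and $|i-x|+|x-j|\ge|i-j|+2$. Hence $\Xi_{ij}=O(\eps^{|i-j|+2d+1})$. Moreover, $|i-j^*|=|i-j|+2\min(n_i,n_j)$, so Eq.~(\ref{RR}) yields the second term of $\tau_{ij}$.

For the first term, put $\delta_i=\phi_i-\phi_i^B$ and subtract the two versions of Eq.~(\ref{BS}):
\[
\delta_i=3\delta_i-\chi_is_i\eps^{2d}+O\big(\eps\max_j|\delta_j|\big)+O(\eps^{2d+1}).
\]
Thus $\phi_i/\phi_i^B=1+\frac12\chi_i\eps^{2d}+O(\eps^{2d+1})$, which completes Eq.~(\ref{edge2}).
\end{proof}

\subsection{Three-site configurations}

If the three signs agree, all $W_{ij}$ are positive and the soliton is unstable. Otherwise, label the sites so that $s_a=s_c=1$ and $s_b=-1$, reversing the overall sign if needed. Besides the zero eigenvalue due to phase invariance, $\mathcal M$ has eigenvalues with
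\begin{gather}
\mu_1+\mu_2=2(W_{ac}-|W_{ab}|-|W_{bc}|),\qquad \mu_1\mu_2=3W_{ac}|W_{ab}W_{bc}|\,\Delta, \label{mu}\\
\Delta=\frac1{W_{ac}}-\frac1{|W_{ab}|}-\frac1{|W_{bc}|}. \nonumber
\end{gather}
If $\Delta>0$, the sum is negative and the soliton is stable. If $\Delta<0$, it has one real eigenvalue pair.

By Eq.~(\ref{lead}), the most singular power of $\eps$ in $\Delta$ has the coefficient
\[
\Delta_0=\sum s_is_j/N(i,j),
\]
where the sum runs over the pairs at the largest distance. We single out two species, up to lattice symmetries:
\begin{itemize}
\item the \emph{horseshoe}, with $a=(-1,0)$, $b=(0,1)$ and $c=(1,0)$;
\item \emph{wedges}, in which $a$ and $b$ are mirror images in a horizontal, vertical or diagonal line through $c$, and $\ell=|a-b|$ is smaller than $L=|a-c|=|b-c|$.
\end{itemize}

\begin{theorem}\label{class}
One has $\Delta_0=0$ only for the horseshoe and for wedges (up to exchanging the labels $a$ and $c$). Every other seed with mixed signs is stable if $\Delta_0>0$ and unstable if $\Delta_0<0$, both in the bulk and at every depth.
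\end{theorem}

\begin{proof}
Only the first claim remains to be shown. If $\Delta_0=0$, the longest pairs include $ac$ and at least one other.

Suppose there is exactly one other, say $bc$. Then $N(a,c)=N(b,c)$, so a symmetry of the square maps $a-c$ to $b-c$. A nontrivial rotation would give $|a-b|\ge|a-c|$. The symmetry is therefore a reflection, and the seed is a wedge.

Suppose instead that all three distances are equal. The coordinatewise median of the sites lies on a shortest path between each pair, so it is at a common distance $r$ from all three. Take it as the origin. In each coordinate, at most one site is positive and at most one is negative. Up to symmetry, the sites are thus $(-r,0)$, $(0,r)$ and $(p,-q)$, with $p+q=r$ and $p\ge q\ge0$.

The reciprocal path counts are proportional to $1$, $\rho_q$ and $\rho_p$, where $\rho_k=\binom{2r}{r}/\binom{2r}{r-k}\ge1$ increases with $k$. So $\Delta_0=0$ requires $\rho_p-\rho_q=1$, and hence $p>q$. But then
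\[
\rho_p-\rho_q\ge\rho_p-\rho_{p-1}=\rho_{p-1}\,\frac{2p-1}{q+1},
\]
which exceeds $1$ unless $p=1$ and $q=0$. That case is the horseshoe.
\end{proof}

\section{Horseshoes}

We call a horseshoe \emph{upright} if $a$ and $c$ lie in row $d$, \emph{inverted} if $b$ does, and \emph{sideways} otherwise. Ref.~\cite{Susanto} considered the upright one at $d=1$ and in the bulk.

\begin{theorem}\label{horse}
The horseshoe is stable if and only if it is upright and $d\le2$. Its critical eigenvalue pair is given by
\begin{equation}
\lambda^2\simeq
\begin{cases}
-10\,\eps^4, & \text{upright, } d=1,\\
-\frac{41}{2}\,\eps^6, & \text{upright, } d=2,\\
+\frac{43}{2}\,\eps^6, & d\ge3,\text{ and in the bulk}.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
By Eq.~(\ref{mu}), $\mu_1\simeq-6\eps^2$ and $\mu_2\simeq-2\eps^4\Delta$. The critical pair thus has $\lambda^2\simeq-4\eps^4\Delta$.

We first compute $\Delta^B$, using the coordinates in the definition. Put $h=(0,0)$, $\alpha=\phi_a=\phi_c$ and $\beta=-\phi_b$. Dots denote higher orders in $\eps$. Equation~(\ref{series}) gives
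\begin{align*}
G(c,c)&=1+4\eps^2+36\eps^4+\dots, & G(h,c)&=\eps+9\eps^3+\dots,\\
G(a,c)&=\eps^2+16\eps^4+225\eps^6+\dots, & G(b,c)&=2\eps^2+24\eps^4+300\eps^6+\dots
\end{align*}
By Eq.~(\ref{BS}), $V=\eps^2+O(\eps^4)$ at $h$, $(\pm2,0)$, $(\pm1,-1)$ and $(0,2)$. At $(\pm1,1)$ the first-order field cancels, so $V=O(\eps^6)$ there. At all other sites $V=O(\eps^4)$. The expansion $R=G+GVG+\dots$ then gives
\begin{align*}
R(c,c)&=1+4\eps^2+39\eps^4+\dots, & R(b,b)&=1+4\eps^2+38\eps^4+\dots,\\
R(a,c)&=\eps^2+17\eps^4+\dots, & R(b,c)&=2\eps^2+25\eps^4+\dots,
\end{align*}
and $R(h,j)=\eps+10\eps^3+\dots$ for $j\in S$. On $S$, Eq.~(\ref{BS}) reads
\[
\alpha=[R(c,c)+R(a,c)]\alpha^3-R(b,c)\beta^3,\qquad \beta=R(b,b)\beta^3-2R(b,c)\alpha^3 .
\]
Its solution is
\[
\alpha=1-\tfrac32\eps^2-\tfrac{61}{8}\eps^4+\dots,\qquad \beta=1-3\eps^4+\dots,\qquad
(\beta/\alpha)^3=1+\tfrac92\eps^2+\tfrac{219}{8}\eps^4+\dots
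\]
It follows that $\phi_h=(\eps+10\eps^3)(2\alpha^3-\beta^3)+\dots=\eps+\eps^3+\dots$, so $V_h=\eps^2+2\eps^4+\dots$

We can now find the $\eps^6$ coefficients of $R(a,c)$ and $R(b,c)$.
\begin{itemize}
\item The site $h$ adds $18+2=20$ to each through $GVG$, and $1$ more through $GVGVG$.
\item For $R(a,c)$, the two sites $(\pm2,0)$ add $1$ each, and the two sites $(\pm1,-1)$ add $3$ each.
\item For $R(b,c)$, the sites $(2,0)$, $(1,-1)$ and $(0,2)$ add $3$ each.
\end{itemize}
The coefficients are therefore $225+21+8=254$ and $300+21+9=330$. In $2R(a,c)-(\beta/\alpha)^3R(b,c)$ the orders $\eps^2$ and $\eps^4$ both cancel, leaving
\[
2W_{ac}-|W_{bc}|\simeq\Big(508-330-\tfrac{225}{2}-\tfrac{219}{4}\Big)\eps^6=\tfrac{43}{4}\eps^6 .
\]
Hence $\Delta^B\simeq-\frac{43}{8}\eps^2$.

Next, Eq.~(\ref{edge2}) gives
\[
\Delta=\Delta^B+\gamma_d\,\eps^{2d-2}+O(\eps^{2d-1}),\qquad \gamma_d=\tfrac12(\tau_{ab}+\tau_{bc})-\tau_{ac}.
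\]
The values are as follows, with $a$ the lowest site in the sideways case:
\[
\begin{array}{l|cccc}
 & \tau_{ac} & \tau_{ab} & \tau_{bc} & \gamma_d\\ \hline
\text{upright} & 3-(d+1)(2d+1) & \frac12-d & \frac12-d & 2d^2+2d-\frac32\\
\text{inverted} & 0 & \frac12-d & \frac12-d & \frac12-d\\
\text{sideways} & \frac12 & \frac12-d & 0 & -\frac14-\frac d2
\end{array}
\]
In the last two cases $\gamma_d<0$, so $\Delta<0$ at every depth. In the upright case, $\Delta\simeq\frac52$ for $d=1$, and $\Delta\simeq(\frac{21}{2}-\frac{43}{8})\eps^2=\frac{41}{8}\eps^2$ for $d=2$. For $d\ge3$, $\Delta\simeq\Delta^B$.
\end{proof}

The larger horseshoes are the arcs with sites $x_j=(j,\,d+r-|j|)$ and signs $(-1)^j$, for $|j|\le r$.

\begin{theorem}\label{arc}
For every $r\ge2$, the $(2r+1)$-site horseshoe is stable at every depth and in the bulk. Its smallest nonzero eigenvalue pair has $\lambda^2\simeq-4\eps^4/r$.
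\end{theorem}

\begin{proof}
We have $\mathcal M=\eps^2\mathcal M_2+O(\eps^4)$. By Eq.~(\ref{lead}),
\[
\vartheta^T\mathcal M_2\vartheta=-(\vartheta_1+\vartheta_{-1}-2\vartheta_0)^2-2\sum_{j=1}^{r-1}\big[(\vartheta_{j+1}-\vartheta_j)^2+(\vartheta_{-j-1}-\vartheta_{-j})^2\big].
\]
This form is nonpositive. Its kernel is spanned by the constant vector, which $\mathcal M$ annihilates exactly, and by $\vartheta_j=\mathrm{sgn}\,j$. For the latter vector, the remaining eigenvalue is $\vartheta^T\mathcal M\vartheta/(2r)+O(\eps^6)$.

The sites $x_0$ and $x_{\pm1}$ lie in rows $n\ge2$. As in the previous proof, $R(x_{-1},x_1)=\eps^2+17\eps^4+\dots$ and $R(x_0,x_1)=2\eps^2+25\eps^4+\dots$, since the edge enters only at order $\eps^6$. Equation~(\ref{BS}) now gives $|\phi_{x_0}|=1+O(\eps^4)$ and $|\phi_{x_{\pm1}}|=1-\frac12\eps^2+O(\eps^4)$. Up to $O(\eps^6)$,
\begin{gather*}
W_{-1,1}=\eps^2+14\eps^4,\qquad W_{0,1}=-2\eps^2-22\eps^4,\\
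W_{0,2}=6\eps^4,\qquad W_{-1,2}=-4\eps^4,\qquad W_{-2,2}=\eps^4 .
\end{gather*}
Apart from the mirror images of these, all pairs with $\vartheta_i\ne\vartheta_j$ are at distance at least $6$. Therefore
\[
\vartheta^T\mathcal M\vartheta=4W_{-1,1}+2W_{0,1}+2W_{0,2}+8W_{-1,2}+4W_{-2,2}+O(\eps^6)\simeq-4\eps^4 ,
\]
and Lemma~\ref{red} applies.
\end{proof}

\section{Surface effect at large depths}

In a bulk wedge, the forces exerted on $c$ by the antiphase pair $a,b$ cancel. What remains is a destabilizing second-order effect, akin to the spin-flop coupling of a ferromagnet to a compensated antiferromagnet \cite{Koon}. This effect is so weak that a distant edge can outweigh it. We first bound the error in the cancellation.

\begin{lemma}\label{mirror}
If $\Lambda$ is invariant under the reflection $\sigma$ that defines a wedge, then
\[
W_{ac}-|W_{bc}|=O\big(G(a,c)\,G_2(a,c)\big).
\]
\end{lemma}

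\begin{proof}
The soliton $\tilde\phi=-\phi\circ\sigma$ has the same seed as $\phi$ except at $c$. The soliton $-\tilde\phi$ has the same seed except at $a$ and $b$. Lemma~\ref{loc} gives
\[
|\phi_x^2-\tilde\phi_x^2|\lesssim G(x,c)\,[G(x,a)+G(x,b)],
\]
and the right-hand side sums over $\mathbb Z^2$ to $2G_2(a,c)$. In particular $|\phi_a^2-\phi_b^2|\lesssim G_2(a,c)$. Since $\tilde R(a,c)=R(b,c)$, the identity $R-\tilde R=R(V-\tilde V)\tilde R$ and Eq.~(\ref{3G}) give $|R(a,c)-R(b,c)|\lesssim G(a,c)G_2(a,c)$.
\end{proof}

Write $N=N(a,c)=N(b,c)$ and $N'=N(a,b)$. When $a$ is closer to the edge than $b$, define
\begin{equation}
\kappa=\begin{cases}
N(a,c^*)/N-\frac32, & \text{if $a$ is the lowest site},\\
[N(a,c^*)-N(b,c^*)]/N, & \text{if $c$ is the lowest site}.
\end{cases}
\end{equation}

\begin{theorem}\label{wedge}
Every wedge is unstable in the bulk, with $\lambda^2\simeq3N^2\eps^{2L-\ell}/N'$. In $H$ it is unstable unless $a$ is strictly closer to the edge than $b$. In that case $\kappa>0$, and the wedge is
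\begin{itemize}
\item stable if $2d<L-\ell$, with critical pair $\lambda^2\simeq-3\kappa N\eps^{L+2d}$;
\item unstable if $2d>L-\ell$.
\end{itemize}
At $2d=L-\ell$, it is stable if $\kappa N'>N$ and unstable if $\kappa N'<N$.
\end{theorem}

We have not ruled out that $\kappa N'=N$ at $2d=L-\ell$ for some shape. This is the only case that the classification does not decide.

\begin{proof}
By Eq.~(\ref{mu}), $\mu_1\simeq-2N'\eps^\ell$, and the critical pair has $\lambda^2\simeq-3N^2\eps^{2L}\Delta$. In the bulk, Lemma~\ref{mirror} gives $1/W_{ac}-1/|W_{bc}|=O(1)$. Since $\ell\ge2$, we get $\Delta\simeq-\eps^{-\ell}/N'<0$. The same argument applies in $H$ when the mirror line is vertical.

For the other mirror lines, the three sites lie in different rows. Suppose that $a$ is below $b$. Then $\tau_{bc}-\tau_{ac}=\kappa$, and Eq.~(\ref{edge2}) gives
\begin{equation}
\Delta=\frac{\kappa}{N}\,\eps^{2d-L}[1+O(\eps)]-\frac{1}{N'}\,\eps^{-\ell}[1+O(\eps)], \label{compete}
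\end{equation}
provided that $\kappa\ne0$.

To show that $\kappa>0$, let $p$ and $q$ be the horizontal and vertical distances from $a$ to $c$. If $a$ is lowest, the condition $\ell<L$ implies $q<p$ for a horizontal mirror and $q<3p$ for a diagonal one. Hence
\begin{equation}
\frac{N(a,c^*)}{N}=\prod_{i=1}^{2d}\Big(1+\frac{p}{q+i}\Big)\ge\frac43\cdot\frac54>\frac32 . \label{prod}
\end{equation}
If $c$ is lowest, the mirror is diagonal and $p>q$. Then
\[
\frac{N(a,c^*)}{N(b,c^*)}=\prod_{i=1}^{2d}\frac{p+i}{q+i}>1 .
\]
The stated alternatives now follow from Eq.~(\ref{compete}). If $b$ is below $a$, the same computation with their roles exchanged makes both terms in Eq.~(\ref{compete}) negative.
\end{proof}

For example, the seed $a=(0,d)$, $b=(0,d+2)$, $c=(p,d+1)$ is stable at all depths $d<(p-1)/2$. Theorem~\ref{wedge} alone would allow the stability interval in $C$ to shrink as the depth grows. Our last result shows that this need not happen.

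\begin{theorem}\label{fixed}
Let $S$ be a wedge whose lowest site is $a$, with $2d<L-\ell$. There is $C_0>0$ such that, for all $0<C<C_0$ and all integers $k\ge1$, the soliton seeded on the dilated set $kS$ is stable in $H$ and unstable in the bulk.
\end{theorem}

The choice $a=(0,1)$, $b=(0,3)$, $c=(4,2)$ is admissible, and $kS$ then has depth $k$. So a single small coupling supports edge-stabilized solitons at \emph{every} depth.

\begin{proof}
Theorem~\ref{wedge} covers any finite set of values of $k$. It thus suffices to treat $k\ge k_0$ and $\eps<\eps_0$, with $k_0$ and $\eps_0$ depending only on $S$. Let $a,b,c$ denote the dilated sites, while $L,\ell,d,p,q$ refer to $S$. Constants may now depend on $S$, but not on $k$ or $\eps$.

Lemma~\ref{red} holds uniformly in $k$, and $\Delta$ has the sign of
\[
X=|W_{bc}|-W_{ac}-W_{ac}|W_{bc}|/|W_{ab}| .
\]
In $H$ we have $|W_{ab}|\gtrsim\eps^{k\ell}$. Equation~(\ref{edge1}) and Lemma~\ref{mirror} then give
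\[
X=G(a,c^*)[1+O(\eps)]+O\Big(G(b,c^*)+G(a,c)G_2(a,c)+G(a,c)^2\eps^{-k\ell}+\eta\,G(a,c)\Big).
\]
The main term satisfies $G(a,c^*)\ge N(a,c^*)\,\eps^{k(L+2d)}$. We also have $|b-c^*|\ge k(L+2d+2)$ and $2L-\ell\ge L+2d+1$. By the second bound in Eq.~(\ref{bounds}), the first three errors are therefore $\lesssim(K\eps)^kG(a,c^*)$, with $K$ depending only on $S$.

The fourth error is of the same order in $\eps$ as the main term, so we compare path counts. The product formula in Eq.~(\ref{prod}) gives
\[
N(a,c^*)\ge\omega^{2kd}N(a,c),\qquad \omega=1+\frac{p}{q+2d}>1 .
\]
Fix $t<1$ such that $t^{L+2d}\omega^{2d}>1$. The sites $a$ and $a^*$ are at distance $2kd$ and are joined by a single shortest path. All other pairs entering $\eta$ are at distance at least $k(2d+1)$. For small $\eps$, Eq.~(\ref{bounds}) thus gives $\eta\lesssim k(\eps/t)^{2kd}$ and $G(a,c)\lesssim kN(a,c)(\eps/t)^{kL}$. Hence
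\[
\frac{\eta\,G(a,c)}{G(a,c^*)}\lesssim k^2\big(t^{L+2d}\omega^{2d}\big)^{-k},
\]
which tends to zero as $k\to\infty$. So $X>0$ for large $k$ and small $\eps$.

In the bulk, Lemma~\ref{mirror} gives
\[
X=-\frac{G(a,c)^2}{G(a,b)}\Big[1+O(\eps)+O\Big(\frac{G(a,b)\,G_2(a,c)}{G(a,c)}\Big)\Big].
\]
By Eq.~(\ref{bounds}), the last ratio is $\lesssim k\,t^{-kL}(3\eps)^{k\ell}$. This is small for small $\eps$, uniformly in $k$, so $X<0$.
\end{proof}

\section{Conclusion}

At weak coupling, the edge never destabilizes a real three-site soliton. Apart from the possible tie in Theorem~\ref{wedge}, we have identified all those that it stabilizes. They are the upright horseshoe in the first two rows, and suitably oriented wedges down to the depth $(L-\ell)/2$. Larger horseshoes are stable without the help of the edge.

The stabilization discovered in Ref.~\cite{Susanto} is therefore not restricted to modes that touch the surface. It occurs at every depth, for one and the same coupling. The eigenvalues involved decrease exponentially with the size of the wedge, so the smallest wedges and the second-row horseshoe are the natural candidates for observation.

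Our results concern spectral stability at small $C$, and we have not estimated the sharp thresholds in $C$. These thresholds, the nonlinear dynamics, and the corresponding classifications for complex seeds and 3D lattices remain to be studied.

\end{document}
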